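# Differentially Private Online Convex Optimization at an Additive Cost of $d^{3/4}/\varepsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm for online convex optimization in $\mathbb R^d$ whose entire sequence of plays is $(\varepsilon,\delta)$-differentially private. On every fixed sequence of $T$ Lipschitz convex losses, its expected regret is $O(\sqrt{T\log T})+\tilde O(d^{3/4}/\varepsilon)$. No smoothness is assumed. The cost of privacy is thus additive, sublinear in the dimension and polylogarithmic in the horizon. The algorithm privately learns a metric that steers its noise away from the kinks of the losses. The main tool is a theorem on Gaussian smoothings of convex functions, which lets each loss limit, on its own, the bias that this metric causes.

## I. Introduction

Consider a learner who, in each round $t\le T$, plays a point $w_t$ of a closed convex set $\mathcal W\subset\mathbb R^d$ of diameter at most $1$. The learner then observes a convex $1$-Lipschitz loss $f_t:\mathbb R^d\to\mathbb R$. The losses are arbitrary but fixed in advance, and the regret is
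$$\mathrm{Reg}_T=\mathbb E\sum_{t}f_t(w_t)-\min_{u\in\mathcal W}\sum_t f_t(u).$$
Let $\mu,\mu'$ be the laws of $(w_1,\dots,w_T)$ on two loss sequences that differ in one round. The learner is $(\varepsilon,\delta)$-differentially private (DP) if always
$$\mathsf E_{e^\varepsilon}(\mu\|\mu'):=\sup_A\,[\mu(A)-e^\varepsilon\mu'(A)]\le\delta .$$
It is $\rho$-zCDP if the Rényi divergence of each order $a>1$ between $\mu$ and $\mu'$ is always at most $a\rho$.

Asoodeh, Diaz and Calmon [1] used contraction of $\mathsf E_\gamma$-divergence to study how much regret privacy costs. They treated noisy gradient descent when one iterate is disclosed, and bounded its regret for i.i.d. losses. We take up the question when every iterate is disclosed and the losses are arbitrary.

**Theorem 1.** *For all $d\ge1$, $T\ge2$ and $\rho\in(0,1]$ there is a $\rho$-zCDP learner with*
$$\mathrm{Reg}_T=O\Big(\sqrt{T\log T}+\frac{d^{3/4}\log^{20}T}{\sqrt\rho}\Big).$$
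*Given subgradients of the losses and projections onto $\mathcal W$, it runs in time polynomial in $d$ and $T$, in real arithmetic with exact linear algebra.*

Every $\rho$-zCDP algorithm is $(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$-DP [10]. This gives the last row of the following table, in which logarithms are omitted.

| Source | Regret under $(\varepsilon,\delta)$-DP, $\varepsilon\le 1$ |
|---|---|
| Kairouz et al. [4] | $d^{1/4}\sqrt{T/\varepsilon}$ |
| Asi, Koren, Liu and Talwar [3] | $\sqrt T+\sqrt d\,T^{1/3}/\varepsilon^{2/3}$ |
| Asi et al. [2], with $\delta=0$, in time $T^{O(d)}$ | $d^2\sqrt T+d^5/\varepsilon$ |
| Theorem 1 | $\sqrt T+d^{3/4}/\varepsilon$ |

The non-private rate is now attained, up to logarithms, once $\varepsilon\ge d^{3/4}/\sqrt T$. The bound of [3] needs $\varepsilon\ge d^{3/4}/T^{1/4}$. Asi et al. [2] ask for the rate $\sqrt T+1/\varepsilon$ with polynomial dependence on $d$ and in polynomial time. Theorem 1 provides it for approximate DP.

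We do not prove that the exponent $3/4$ is optimal. The lower bound inherited from offline optimization has the privacy term $\sqrt d/\varepsilon$ [6]. The logarithmic factors have not been optimized.

### A. Main Contributions

**A metric that shapes the noise.** Noise at a kink of a loss costs something in every round. We therefore attach to each loss a quadratic *spring*, which stiffens the learner's metric and shrinks its noise in the offending directions. A log-determinant then bounds the total cost.

**A veto theorem for convex functions.** Springs pull the learner away from the comparator, and the comparator's own loss must pay for this pull. Theorem 2 shows that it does, provided each spring gives up $O(\sqrt d)$ well-chosen directions after every small stretch. The choice depends only on that spring's loss and on public information.

**Updates that pay for their own noise.** A fast learner runs ahead of a slow one. The slow learner moves only when the fast one has gained enough to cover the noise of the move. Averaging over $O(\log T)$ stages controls the correlation between the fast learner's noise and its gradients.

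### B. Additional Related Work

Private online convex optimization was introduced in [7] and developed in [8], [4], [5], [3]. For linear losses, an additive privacy cost was obtained in [9].

Several of our ingredients are borrowed. Noisy dyadic sums come from [11], and per-record privacy budgets from [15]. The log-determinant argument is that of the online Newton step [12], and quadratic surrogates from Gaussian smoothing are used for bandits in [13]. Our stages are a form of online boosting [14]. Moving orthogonally to dangerous directions is familiar from discrepancy theory [16]. The principle that gains over a baseline can pay for rare private updates is central to the work [2] on experts.

### C. Paper Organization

Section II states the veto theorem. Section III describes the algorithm, and Section IV derives Theorem 1. The remaining proofs are in the Appendix.

### D. Notation

We write $|x|$ for the Euclidean norm and $|x|_P^2=x^\top Px$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

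Let $L=C_0\log T$, where $C_0$ is a large absolute constant. Constants hidden by $\lesssim$ do not depend on $C_0$. We assume $T\ge L^{20}d^{3/4}/\sqrt\rho$, since otherwise any constant play proves Theorem 1. *With high probability* means with probability $1-T^{-C}$, where $C$ can be made any constant by raising $C_0$. The parameters are
$$\eta=\frac{\sqrt L}{\sqrt T+L^{19}d^{3/4}/\sqrt\rho},\quad \eta_0=\frac{\eta}{2L},\quad \nu=\frac{L^4}{\sqrt\rho},\quad \sigma=\eta\nu,\quad \beta=L^3\sigma,\quad \kappa=\lceil\sqrt d\,\rceil,$$
$$r=L^{16}\sqrt d\,\sigma,\quad W=L^7r,\quad \alpha=\frac{\eta_0}{W},\quad \theta=\frac{r^2}{L^3\eta},\quad \omega=\frac{L\beta}{\alpha}=\frac{2L^{12}\sigma r}{\eta}.$$
Note that $\alpha\nu\sqrt d\le L^{-24}$, $\omega\le2\theta/L$, $\beta\le1$ and $r\le L^2$.

## II. Forces Supported by a Convex Loss

Fix a convex $1$-Lipschitz $f$, a point $b$ and a matrix $P\succeq I/3$. Let $X=b+\beta P^{-1/2}\zeta$, with $\zeta$ standard Gaussian, and put
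$$B_u=f(u)-f(X)-\langle\nabla f(X),u-X\rangle\ge0 .$$
The *linearization of $f$ at $(b,P)$* consists of
$$\bar g=\mathbb E\nabla f(X),\quad Y=\mathbb E[\nabla f(X)\zeta^\top],\quad N=\mathbb E\langle\nabla f(X),X-b\rangle,\quad D(u)=\mathbb EB_u .$$
The function $f-D$ is affine with slope $\bar g$, and
$$D\ge0,\qquad D(b)\le N,\qquad \mathbb ED(X)=N.\tag{1}$$
Thus $N$ measures the cost of noise at $b$, and $D(u)$ is what a comparator $u$ pays beyond the linearized loss.

**Lemma 1.** *There are $h>0$ and a subspace $U$ of dimension $k\ge0$ such that $N\le Lkh+1/T$ and, for nonzero $z\in U$,*
$$|Yz|\le|z|/\sqrt k,\qquad h|z|\le\beta|P^{-1/2}Yz|\le2h|z|.$$

**Theorem 2 (veto theorem).** *Let $U_1$ be any subspace. There is a rule that, given a move $\Delta_i\in U_i$ with $|\Delta_i|\le1/L$, returns a subspace $U_{i+1}\subset U_i\cap\Delta_i^\perp$ of codimension at most $6\kappa$ in $U_i$, with the following property. However the moves are chosen, every partial sum $\Theta=\Delta_1+\dots+\Delta_i$ satisfies*
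$$|\langle Y\Theta,u-b\rangle|\le\tfrac14\big(D(u)+N\big)+T^{-2}\qquad\text{whenever }|u-b|\le T^3.$$

The bound does not grow with the number of moves. The proof realizes $Y\Theta$ approximately by reweighting the Gaussian measure. It controls the error by using the fact that the functions $B_u-D(u)$ span at most $d+1$ dimensions.

## III. A Private Online Learner

Assume $0\in\mathcal W$ and replace $f_t$ by $\frac12(f_t+\mathrm{dist}(\cdot,\mathcal W))$. We may then choose points anywhere in $\mathbb R^d$ and play their projections onto $\mathcal W$. The original regret is at most twice the new one.

### A. Stages

There are $m=\lceil\log_2T\rceil$ stages. In round $t$, stage $j$ announces a point $v_t^j$ and a matrix $\hat P_t^j\succeq I/3$. Put
$$x_t^0=0,\qquad x_t^j=\tfrac12(x_t^{j-1}+v_t^j).$$
The learner chooses $x_t^m$.

For $j<m$, let $(\bar g_t^j,Y_t^j,N_t^j,D_t^j)$ be the linearization of $f_t$ at $(x_t^j,\hat P_t^{j+1})$. For $j=m$, let $\bar g_t^m$ be a subgradient at $x_t^m$, let $D^m_t$ be $f_t$ minus the corresponding tangent, and let $N_t^m=0$. Stage $j$ receives linearization $j-1$ and the vector
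$$g_t^j=\tfrac32\bar g_t^j-\tfrac12\bar g_t^{j-1}.$$

We now fix a stage and drop $j$. We write $b_t=x_t^{j-1}$, let $(\bar g_t,Y_t,N_t,D_t)$ denote linearization $j-1$, and put $V_t=D_t^j(b_t)$.

### B. Springs

Round $t$ creates a spring from $Y=Y_t$ and the triple $(h,U,k)$ of Lemma 1. If $k=0$, the spring is void. Put $A=\beta Y/h$ and $\lambda=\alpha h/\beta$. The *mass* of the spring is $\lambda k$.

Its state is an orthogonal projector $\Pi$, initially onto $U$, and a vector $\Theta^\circ\in\ker\Pi$, initially $0$. Define
$$\Theta(x)=\Theta^\circ+\frac{\Pi A^\top(x-v_t)}{W},\qquad s_t(x)=\langle Y\Theta(x),x-v_t\rangle-\frac{hW}{2\beta}|\Theta(x)|^2 .$$
The quadratic $s_t$ has gradient $Y\Theta(x)$ and Hessian $S_t/\eta_0$, where
$$S_t=\lambda A\Pi A^\top=\alpha Y\Pi A^\top,\qquad |z|\le|\hat P_t^{-1/2}Az|\le2|z|\quad(z\in U).\tag{2}$$

The stage keeps a point $c$, initially $0$, and a matrix $J$, initially $I$. To *freeze* directions of a spring is to shrink the range of $\Pi$, changing $\Theta^\circ$ so that $\Theta(c)$ is preserved. This preserves $s_t(c)$ and $\nabla s_t(c)$.

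The true metric is $P=I+\sum_tS_t$, summed over the existing springs. It is never disclosed.

### C. Epochs

To *release with noise $s$* is to publish a quantity after adding independent $\mathcal N(0,s^2)$ noise to each entry. Time is divided into epochs, each with three parts. Within an epoch, $P_0$ is the initial value of $P$, and a spring is *new* if it was created during that epoch.

**1) Fast phase.** The stage keeps a public nonnegative quadratic $\hat Q$, initially $|J^{-1}(x-c)|^2$. Let $\hat P$ be half its Hessian. In round $t$ the stage announces $\hat P_t=\hat P$ and
$$v_t=\arg\min_x\ \langle\tilde G_t,x\rangle+\hat Q(x)/(2\eta).$$
Here $\tilde G_t$ is the sum of the released gradient sums over the dyadic decomposition of the epoch's earlier rounds. For the analysis, let $y_t$ be the same minimizer without the noise in $\tilde G_t$, and put $n_t=v_t-y_t$.

After round $t$, the dyadic blocks $I$ of the epoch that end at $t$ are processed, shortest first. With $R=\hat P^{-1/2}$ and $S_I=\sum_{i\in I}S_i$, release:

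- $\sum_{i\in I}g_i$, with noise $\nu$;
- two independent copies of $S_IR$, with noise $\alpha\nu$;
- $F_I=\sum_{i\in I}S_i(v_t-v_i)$, with noise $\sigma$;
- $e_I=\sum_{i\in I}|v_t-v_i|_{S_i}^2$, with noise $\sigma r$.

Let $H_1,H_2$ be the two released matrices multiplied on the left by $R$. Let $\Lambda_I$ project onto the eigenspaces of $(H_1+H_1^\top)/2$ with eigenvalue at least $1$. With tildes denoting released values, update
$$\hat Q(x)\leftarrow\hat Q(x)+4\big|\Lambda_I\big(H_2R^{-1}(x-v_t)+R\tilde F_I\big)\big|^2.\tag{3}$$
The phase ends at once if $\tilde e_I\ge r^2$ or $\hat Q(v_t)\ge r^2$. It also ends after round $T$. Let $\tau$ be its last round.

**2) Slow step.** Put $q=1-1/(2L^2)$ and $x_0=v_\tau$. Let $z_0$ be a release, with noise $\sigma$, of
$$P_0(x_0-c)+\sum_{t\text{ in the epoch}}\big[\eta_0g_t+S_t(x_0-v_t)\big].$$
For $0\le i<i_*:=\lceil2L^3\rceil$, put $x_{i+1}=x_i-\hat P^{-1}z_i/L$, and let $z_{i+1}$ be a release of $z_i+P(x_{i+1}-x_i)$ with noise $\sigma q^{i+1}$.

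Each spring has a counter $a$, initially $0$, to which it adds $|\Pi A^\top(x_{i+1}-x_i)|^2/(q^iW)^2$ for every $i$. Springs that are not new also add $|\Pi A^\top(x_0-c)|^2/W^2$. Finally, set $c\leftarrow x_{i_*}$.

**3) Maintenance.** This part consists of *ticks*, numbered consecutively across epochs. The first tick sets $J\leftarrow J(J^\top\hat PJ)^{-1/2}$, so that $JJ^\top=\hat P^{-1}$. In this tick each spring applies two rules.

- **(R1)** Let $\Delta$ be $\Theta(c)$ minus the sum of the spring's completed moves. If $|\Delta|\ge1/(2L)$, declare $\Delta$ a completed move and pass it to the rule of Theorem 2, started from $U_1=U$. Freeze so that the range of $\Pi$ becomes its intersection with the returned subspace.
- **(R2)** If $a\ge k$, freeze everything.

In every tick, each spring then applies two further rules.

- **(R3)** While $\|\Pi A^\top J\|>L^2$, freeze a top left singular vector of this matrix.
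- **(R4)** For each dyadic interval of ticks that ends now and began after the spring's first tick, add $\|\Pi A^\top(J-J')\|_F^2$ to a second counter $a'$, initially $0$. Here $J'$ is the value of $J$ just before the interval. If $a'>L^4k$, freeze everything.

For each dyadic interval of ticks that ends now, the change of $(P-I)J$ over the interval is released with noise $\alpha\nu$. Springs enter this sum at their first tick. Summing releases gives an estimate $\tilde X$ of $(P-I)J$. Put $\tilde B=J^\top(J+\tilde X)$.

- If $e^\top\tilde Be>2$ for some unit vector $e$, the next tick sets $J\leftarrow J(I-ee^\top/8)$.
- Otherwise, if $e^\top\tilde Be<1/2$ for some unit $e$, it sets $J\leftarrow J(I+ee^\top/8)$.
- Otherwise, the next epoch begins.

**Checks.** The whole algorithm halts, and plays $0$ thereafter, if any of these public conditions fails:

1. $\|J\|^2\le3$ at the start of an epoch;
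2. $\hat Q(v_t)\le9r^2$ at the start of round $t$;
3. $|x_{i+1}-x_i|_{\hat P}\le q^iLr$ in a slow step;
4. $\|\hat P\|$ and the number of ticks are at most $T^4$.

The checks keep all points within distance $T^2$ of the origin. Since $\hat Q$ only increases within an epoch, Check 2 gives
$$|v_t-v_i|_{\hat P_i}\le6r\qquad\text{for rounds }i\le t\text{ of one epoch}.\tag{4}$$

## IV. Privacy and Regret

**Proposition 1.** *The releases of all stages are jointly $\rho$-zCDP. Hence so are the plays.*

The next four lemmas hold simultaneously with high probability, for each stage. Each is proved up to the first failed check, and together their proofs show that no check fails.

During a fast phase, put
$$Q(x)=|x-c|_{P_0}^2+\sum_{t\text{ new}}|x-v_t|_{S_t}^2 .$$
Half the Hessian of $Q$ is $P$.

**Lemma 2.** *Throughout a fast phase:*

*(a) $P\preceq L\hat P$ and $\hat Q\le LQ+r^2/L^4$. In particular, $\hat P\preceq LP$.*

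*(b) At the start of round $t$, $\hat Q(v_t)\le9r^2$ and $Q(v_t)\le Lr^2$.*

*(c) $\sum_I\operatorname{rank}\Lambda_I$ is at most $L$ times the mass of the new springs, and $\log\det\hat P$ grows by $\lesssim\sum_I\operatorname{rank}\Lambda_I$.*

The slow step minimizes the quadratic
$$\mathcal O(x)=\frac{|x|^2}{2\eta_0}+\sum_t\big[\langle g_t,x-y_t\rangle+s_t(x)\big]+\ell(x).$$
The affine function $\ell$ starts at $0$. When noise $\xi_i$ is added to form $z_i$, we add $\langle\xi_i,x-x_i\rangle/\eta_0$ to $\ell$. At the end of the slow step we also add $-\langle z_{i_*},x-x_{i_*}\rangle/\eta_0$. By induction, $z_i=\eta_0\nabla\mathcal O(x_i)$, and $\nabla\mathcal O(c)=0$ at the start of every epoch.

**Lemma 3.** *An epoch of $n$ rounds raises $\mathcal O(c)$ by at least $\theta-O(\eta n)$. For the last epoch the bound is $-\theta-O(\eta n)$. Every vector $\Delta$ in (R1) has norm at most $1/L$.*

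Let $n_{\rm ep}$ be the number of epochs, $M$ the total mass of all springs, and $\mu_t$ the number of moves completed by spring $t$.

**Lemma 4.** *At the start of every epoch, $I/3\preceq J^\top PJ\preceq3I$. Moreover,*
$$M\lesssim L^2d+n_{\rm ep}+\kappa\sum_t\lambda_t\mu_t .$$

Below, $\mathcal Z$ denotes a random variable with mean zero and second moment $T^{O(1)}$, which may change from line to line. The next lemma is where we use that the losses are fixed in advance.

**Lemma 5.** $\displaystyle\sum_t\langle g_t,n_t\rangle\le\sum_t(N_t+V_t)+\tfrac14n_{\rm ep}\theta+\omega M+\mathcal Z.$

### Proof of Theorem 1

Fix $u\in\mathcal W$ and a stage. Let $\Theta_t$ be the final value of $\Theta(c)$ for spring $t$.

Since $\nabla\mathcal O(c)=0$, the value $\mathcal O(c)$ equals the tangent of $\mathcal O$ at $c$ evaluated at $u$. Hence
$$\mathcal O(c)\le\frac1{2\eta_0}+\sum_t\big[\langle g_t,u-y_t\rangle+\langle Y_t\Theta_t,u-v_t\rangle\big]-\mathcal E+\ell(u),\qquad\mathcal E=\sum_t\frac{h_tW}{2\beta}|\Theta_t|^2 .$$
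Each $\xi_i$ is drawn after $x_i$ is fixed, and the residuals $z_{i_*}$ are negligible by (9) below. So $\ell(u)\le\mathcal Z+1$. By Lemma 3, $\mathcal O(c)\ge(n_{\rm ep}-2)\theta-O(\eta T)$.

The moves of a spring are orthogonal, so $\mathcal E\ge\frac18L^{18}\sqrt d\sum_th_t\mu_t$. Lemma 1 gives $\sum_tN_t\le\omega M+1$. Lemma 4 and $\omega\lambda_t=Lh_t$ give
$$\omega M\lesssim\omega L^2d+(n_{\rm ep}\theta+\mathcal E)/L .$$
Combining these bounds with Lemma 5, we obtain
$$\sum_t\big[\langle g_t,v_t-u\rangle-\langle Y_t\Theta_t,u-v_t\rangle+3N_t-V_t\big]\le\mathcal R+\mathcal Z,\tag{5}$$
where
$$\mathcal R\lesssim L/\eta+\eta T+\theta+\omega L^2d\lesssim\sqrt{LT}+L^{20}d^{3/4}/\sqrt\rho .$$

Now restore the stage index, drop $t$, and write $b=x^{j-1}$ and $x=x^j$. Since $v^j=2x-b$, and each $f-D^i$ is affine with slope $\bar g^i$,
$$\begin{aligned}\langle g^j,v^j-u\rangle={}&2f(x)-f(b)-f(u)+\tfrac32\big[D^j(u)+D^j(b)-2D^j(x)\big]\\&-\tfrac12\big[D^{j-1}(u)+D^{j-1}(b)-2D^{j-1}(x)\big].\end{aligned}$$
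Since $u-v^j=(u-b)-2(x-b)$, Theorem 2 gives
$$\langle Y\Theta,u-v^j\rangle\le\tfrac14D^{j-1}(u)+\tfrac12D^{j-1}(x)+\tfrac34N^{j-1}+3T^{-2}.$$
Define
$$\Phi_j=\sum_t\big[f_t(x_t^j)-f_t(u)+\tfrac34D_t^j(u)-\tfrac32N_t^j\big].$$
By the identity, the inequality and (1), the left side of (5) is at least $2\Phi_j-\Phi_{j-1}-1$. Therefore $2\Phi_j\le\Phi_{j-1}+\mathcal R+1+\mathcal Z$.

We have $D_t^0(u)\le N_t^0+2$, so $\Phi_0\le3T$. As $N_t^m=0$, it follows with high probability that
$$\sum_t[f_t(x_t^m)-f_t(u)]\le\Phi_m\le\mathcal R+4+\mathcal Z.$$
The regret of the actual plays never exceeds $T$, and $\mathbb E\mathcal Z^2=T^{O(1)}$. By Cauchy–Schwarz, the exceptional event contributes $O(1)$ to the expectation. Privacy is Proposition 1, and the running time is treated in Appendix H. ∎

## Appendix

We use three classical facts about a standard Gaussian vector $\zeta$.

- **Nelson's inequality.** If $\mathsf K$ is the Ornstein–Uhlenbeck operator with correlation $L^{-1/2}$, then $\|\mathsf KG\|_2\le\|G\|_{1+1/L}$.
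- **Borell's lemma.** If $\mathcal A$ is symmetric and convex with $\Pr(\zeta\in\mathcal A)\ge3/4$, then $\Pr(\zeta\notin s\mathcal A)\le3^{-s/2}$ for $s\ge1$.
- **Anderson's inequality.** Decreasing the covariance of a centered Gaussian vector does not decrease the probability of a symmetric convex set.

With high probability, every noise vector or matrix with entries $\mathcal N(0,s^2)$ has norm $\lesssim s\sqrt{dL}$. We work on this event.

### A. Proof of Lemma 1

If $N\le1/T$, take $k=0$. Otherwise, note that $\|Y\|_F\le1$ by Bessel's inequality.

The matrix $\beta P^{-1/2}Y$ has trace $N$. So its singular values in $[1/(2dT),2]$ sum to at least $N/2$. Some interval $[h,2h]$ therefore contains $k_0$ of them, with $k_0h\gtrsim N/\log T$. Restrict $Y$ to the span of the corresponding right singular vectors, and discard the top $\lfloor k_0/2\rfloor$ singular directions of this restriction. What remains is $U$. ∎

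### B. Proof of Theorem 2

Nelson's and Hölder's inequalities give $\|\mathsf KG\|_2\lesssim\|G\|_1+e^{-L}\|G\|_2$. Since $0\le B_u\le2|u-X|$,
$$\|\mathsf KB_u\|_2\lesssim D(u)+T^{-3}.\tag{6}$$
Put $l=\mathbb E[B_b\zeta]$. Then $\mathbb E[B_u\zeta]=l-Y^\top(u-b)$, and this vector has norm at most $\sqrt L\|\mathsf KB_u\|_2$. Applying (6) to $u$ and to $b$ disposes of the first move:
$$|\langle Y\Delta_1,u-b\rangle|\lesssim(D(u)+N+T^{-3})/\sqrt L.\tag{7}$$

*Normalization.* Let $F=(\nabla f(X)-\bar g,\ B_b-D(b))\in\mathbb R^{d+1}$ and $a_u=(b-u,1)$, so that $B_u-D(u)=\langle F,a_u\rangle$. Put
$$\Gamma=\mathbb E[(\mathsf KF)(\mathsf KF)^\top]+T^{-12}I,\qquad\hat F=\Gamma^{-1/2}F .$$
Then $\mathbb E|\mathsf K\hat F|^2\le d+1$. By (6), $|\Gamma^{1/2}a_u|\lesssim D(u)+T^{-3}$.

*A potential.* Fix a sign. For the moves with $i\ge2$ made so far, put
$$\delta_i=\pm8\Delta_i,\qquad Z=\prod_i(1+\langle\delta_i,\zeta\rangle).$$
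Let $\mathrm{He}_p$ be the $p$th Hermite tensor. Define $\mathbb R^{d+1}$-valued tensors, restricted to the current subspace, by
$$A_0=\mathbb E\Big[\hat F\Big(Z-1-\sum_i\langle\delta_i,\zeta\rangle\Big)\Big],\quad A_1=\mathbb E[\hat F(Z-1)\zeta^\top],\quad A_p=\mathbb E[\hat FZ\otimes\mathrm{He}_p(\zeta)]\ \ (p\ge2).$$
A further factor $1+\langle\delta,\zeta\rangle$ replaces $A_p$, on $\delta^\perp$, by $A_p+A_{p+1}[\delta]$. Here the brackets fill one argument.

Let $\gamma=64/(L^2\kappa)$ and $p_0=\lceil C_1\log T/\log(2\kappa)\rceil$. The constant $C_1$ is large and is chosen before $C_0$, so $p_0<L/64$. With Hilbert–Schmidt norms, set
$$\Psi=\sum_{p\le p_0}\gamma^p\|A_p\|^2 .$$
Initially $A_0=A_1=0$ and $\sum_{p\ge2}L^{-p}\|A_p\|^2/p!\le d+1$. The factor $p!(\gamma L)^p$ decreases for $2\le p\le p_0$. So initially
$$\Psi\le2(\gamma L)^2(d+1)\lesssim L^{-2}.$$

The factors of $Z$ are independent, and each is negative with probability at most $e^{-L^2/128}$. Hence averaging $\hat FZ$ over the coordinates orthogonal to the current subspace gives a function of $L^2$ norm $T^{O(1)}$. So at all times
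$$\gamma^{p_0}\|A_{p_0+1}\|^2\le\gamma^{p_0}(p_0+1)!\,T^{O(1)}\le(2\kappa)^{-p_0}T^{O(1)}\le T^{-5}.$$

*The rule.* After each move, pass to the part of the subspace orthogonal to that move and to $l$. Then take two steps.

1. For each sign in turn, remove the top $\kappa$ eigenvectors of the quadratic form $z\mapsto\sum_{p<p_0}\gamma^p\|A_{p+1}[z]\|^2$. If fewer dimensions remain, remove everything.
2. On the resulting subspace, form for each sign the linear functional $z\mapsto\sum_{p\le p_0}\gamma^p\langle A_p,A_{p+1}[z]\rangle$. Return their common kernel.

The codimension is at most $2\kappa+4\le6\kappa$.

Fix a sign, and let $\mu$ be the $\kappa$th eigenvalue in Step 1. Removing orthonormal vectors $e_i$ lowers $\|A_{p+1}\|^2$ by at least $\sum_i\|A_{p+1}[e_i]\|^2$. So Step 1 lowers $\Psi$ by at least $\gamma\kappa\mu=(8/L)^2\mu$. By Step 2 the next move has no cross term, so it raises $\Psi$ by at most $|\delta|^2\mu+T^{-5}$. Restrictions only lower $\Psi$, and there are at most $d$ nonzero moves. Hence $|A_0|\lesssim1/L$ always.

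*Conclusion.* Since $B_u\ge0$ and the negative part of $Z$ is negligible, $\mathbb E[ZB_u]\ge-T^{-3}$. Since the $\delta_i$ are orthogonal to $l$,
$$\mathbb E[ZB_u]=D(u)\mp8\langle Y(\Theta-\Delta_1),u-b\rangle+\langle A_0,\Gamma^{1/2}a_u\rangle .$$
Using both signs gives
$$8|\langle Y(\Theta-\Delta_1),u-b\rangle|\le(1+O(1/L))D(u)+O(T^{-3}).$$
Together with (7), this proves the theorem. ∎

### C. Proof of Proposition 1

Given the earlier releases, every released statistic is a public term plus a sum over rounds. The summand of round $t$ depends only on $f_t$. Fix any transcript, round and stage. We bound the sum of the squared norms of that round's summands, each divided by its noise variance.

*Fast phase and $z_0$ for a new spring.* There are $O(\log T)$ such releases. We have $|g_t|\le2$. By Lemma 1 and (2), $\|S_tR\|_F\le2\alpha$ and $\lambda\le\sqrt3\alpha$. By (4), the summands of $F_I$ and $e_I$ are $\lesssim\alpha r\le\eta$ and $\lesssim\alpha r^2\le\eta r$. The summand of $z_0$ is likewise $\lesssim\eta$. The total is $\lesssim L/\nu^2$.

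*Other slow releases.* We have $|S_tx|^2\le\alpha^2|\Pi A^\top x|^2/k$, so the total is $\lesssim a/(k\nu^2)$. By (2), (R3) and Checks 2 and 3, one epoch adds $\lesssim L^9r^2/W^2=L^{-5}$ to $a$. Thus $a\le k+1$ by (R2).

*Ticks.* Let primes denote values just before an interval. The summand is
$$\alpha Y\big[\Pi A^\top(J-J')-(\Pi'-\Pi)A^\top J'\big].$$
By (R4), the first term in brackets has total squared Frobenius norm at most $L^4k$. By (R3), the second has squared norm at most $L^4$ times the rank lost during the interval. Each of the $O(\log T)$ intervals containing the spring's first tick contributes at most $L^4k$. Since $\|Y|_U\|^2\le1/k$, the total is $\lesssim L^5/\nu^2$.

Over all stages the sum is $\lesssim L^6/\nu^2=\rho/L^2$. So for neighboring inputs, the normalized differences $\Delta_i$ of the conditional means satisfy $\sum_i|\Delta_i|^2\le2\rho$ on every transcript.

Let $\mathcal L$ be the running likelihood ratio and let $p>1$. Under the second input, the process $\mathcal L^p\exp\big(-\tfrac12p(p-1)\sum_i|\Delta_i|^2\big)$ is a mean-one martingale. Hence $\mathbb E\mathcal L^p\le e^{p(p-1)\rho}$, as required. ∎

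### D. Proof of Lemma 2

By Lemma 4 for the preceding maintenance, initially $P_0/3\preceq\hat P\preceq3P_0$. Also $\|H_i-RS_IR\|\le\epsilon_0:=1/100$.

*Lower bound on $\hat P$.* We show by induction that $S_I\preceq2\hat P$ once $I$ is processed. Beforehand, $\|RS_IR\|\le4$. For a single round this norm is at most $2\sqrt3\alpha\le1$, and for longer blocks we use the two halves.

For a unit vector $z$, the definition of $\Lambda_I$ gives $|\Lambda_Iz|\le|\Lambda_IH_2z|+2\epsilon_0$. Therefore
$$z^\top RS_IRz\le1+\epsilon_0+4|\Lambda_Iz|^2\le2\big(1+4|\Lambda_IH_2z|^2\big),$$
which is the claim. Summing over a dyadic decomposition and the current round gives $P\preceq L\hat P$.

*Ranks.* By (2), $\operatorname{rank}\Lambda_I\le2\operatorname{tr}(RS_IR)\le8\sum_{i\in I}\lambda_ik_i$. The matrix $I+4H_2^\top\Lambda_IH_2$ has $\operatorname{rank}\Lambda_I$ eigenvalues in $[2,101]$, and the others equal $1$. This proves (c). With Check 4, it also shows that the ranks in one epoch sum to $\lesssim d\log T$.

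*Upper bound on $\hat Q$.* Let $\Xi$ and $\xi$ be the noise in the second matrix release and in $\tilde F_I$. The vector projected in (3) is
$$R\sum_{i\in I}S_i(x-v_i)+R\,\Xi R^{-1}(x-v_t)+R\xi .$$
The first term has squared norm at most $4\sum_{i\in I}|x-v_i|_{S_i}^2$, by Cauchy–Schwarz. Over all blocks this is $\lesssim Q(x)\log T$. The third term is independent of $\Lambda_I$ given the past, so with high probability its projections contribute $\lesssim\sigma^2dL^2$.

For the second term, fix $x$ and condition on the past and on $H_1$. Its projection has squared norm stochastically at most
$$3(\alpha\nu)^2|x-v_t|_{\hat P}^2\,\chi^2_{\operatorname{rank}\Lambda_I},\qquad\text{where }|x-v_t|_{\hat P}^2\le2(\hat Q(x)+9r^2).$$
Fix $\mu$, and sum over the blocks before which $\hat Q(x)+9r^2\le\mu$. By the exponential supermartingale bound, this sum is $\lesssim(\alpha\nu)^2\mu dL$, except with probability $e^{-dL}$.

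View these expressions as quadratic forms in $(x-c,1)\in\mathbb R^{d+1}$. They have norm $T^{O(1)}$, and $\hat Q+9r^2$ has least eigenvalue at least $T^{-O(1)}$. The same tail bound holds at any vector of $\mathbb R^{d+1}$. A union bound over dyadic $\mu$ and a net of the sphere of size $T^{O(d)}$ shows that, for all $x$ and at all times, the second terms contribute $\lesssim(\alpha\nu)^2dL(\hat Q(x)+r^2)$.

Altogether, $\hat Q\lesssim Q\log T+L^{-30}(\hat Q+r^2)$. This proves (a).

*Part (b).* In the first round, $v_t=c$. Suppose the phase continues after round $t$, so that the updated $\hat Q$ has $\hat Q(v_t)<r^2$. The quadratic added in round $t$ is nonnegative, is below $r^2$ at $v_t$, and has half-Hessian at most $\hat P_{t+1}$. So it moves the minimizer by at most $r$ in the norm of $\hat P_{t+1}$. The change of $\tilde G$ moves it by $\lesssim\eta+\sigma\sqrt dL^{3/2}$, which is less than $r$. Hence $\hat Q(v_{t+1})\le9r^2$.

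Now decompose the rounds before $t$ into dyadic blocks. A block $I$ ending at $t'$ contributes at most $2e_I+2|v_t-v_{t'}|_{S_I}^2$ to $Q(v_t)$. The phase did not end at $I$, so $e_I\le2r^2$. Just after $I$ was processed, $S_I\preceq2\hat P$ and $|v_t-v_{t'}|_{\hat P}\le4r$. Finally, $|v_t-c|_{P_0}^2\le27r^2$. Thus $Q(v_t)\lesssim r^2\log T$. ∎

### E. Proof of Lemma 3

Write $\hat Q_t$ for $\hat Q$ at the start of round $t$. Let
$$\varphi_t(x)=\sum_{i<t}\langle g_i,x-y_i\rangle+\frac{\hat Q_t(x)}{2\eta},$$
with the sum taken over the epoch. Its minimizer is $y_t$, and its initial minimum is $0$. Since $\hat Q$ increases and $\hat P\succeq I/3$, each round lowers the minimum by $O(\eta)$ at most. Adding the last gradient gives, for all $x$,
$$\sum_{t\le\tau}\langle g_t,x-y_t\rangle+\frac{\hat Q_\tau(x)}{2\eta}\ge\frac{|x-y_\tau|^2_{\hat P_\tau}}{4\eta}-O(\eta n).$$

Before the slow step, $\mathcal O(x)$ exceeds the previous minimum by $\sum_{t\le\tau}\langle g_t,x-y_t\rangle+LQ(x)/\eta$. By Lemma 2(a) and $Q(y_\tau)\le2Q(x)+2|x-y_\tau|_P^2$, this is at least
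$$\frac{Q(y_\tau)}{8L\eta}-\frac{r^2}{2L^4\eta}-O(\eta n).\tag{8}$$
If either test ended the phase, then $Q(v_\tau)\ge r^2/(2L)$. Since $|n_\tau|_P^2\lesssim L^4d\sigma^2$, we get $Q(y_\tau)\ge r^2/(8L)$. Then (8) is at least $2\theta-O(\eta n)$.

Next, $z_0$ is a release of $\eta_0\sum g_t+\nabla Q(v_\tau)/2$. Optimality of $v_\tau$ gives $|\tilde G_\tau|_{\hat P_\tau^{-1}}\le3r/\eta$. So $|z_0|_{P^{-1}}\lesssim\sqrt L\,r$ by Lemma 2. The map $I-P\hat P^{-1}/L$ contracts this norm by the factor $1-L^{-2}$. By induction,
$$|z_i|_{P^{-1}}\le q^iLr,\qquad\text{and in particular}\qquad|z_{i_*}|_{P^{-1}}\le e^{-L}Lr.\tag{9}$$
Each step has length at most $q^iLr$ in the norms of both $P$ and $\hat P$. So Check 3 holds, and the path has length at most $2L^3r$.

The terms added to $\ell$ therefore lower the value at the new $c$ by
$$\lesssim L^2\sigma\sqrt{dL}\cdot L^3r/\eta_0,$$
which is less than $\theta/2$. This proves the first two claims.

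Finally, (2), (4) and (R3) show that one epoch changes $\Theta(c)$ by at most $3L^5r/W\le1/(2L)$. For a new spring, the change is measured from $0$. Hence $|\Delta|\le1/L$ in (R1). ∎

### F. Proof of Lemma 4

Put $B=J^\top PJ$. At the first tick of a maintenance, $B\preceq LI$ by Lemma 2(a). While this holds, $\|\tilde B-B\|\lesssim L^2\alpha\nu\sqrt d$, which is below $1/10$. Freezing and shrinking steps do not increase $\|B\|$. An enlarging step occurs only when $\|B\|\le2.1$, and it leaves $\|B\|\le3$. So $B\preceq LI$ at all ticks, and $I/3\preceq B\preceq3I$ at the end.

*Number of ticks.* By Lemma 2(a) and (2), a new spring raises $\log\det P$ by at most $4L\lambda k$. Since $P\succeq I$, all freezings together lower $\log\det P$ by at most $4LM$.

Consider $\operatorname{tr}B-\log\det B$, which starts at its minimum $d$. By (2) and Lemma 2(c), new springs and first ticks raise it by $\lesssim LM$ in total. The same bound holds for freezings. The step $J\leftarrow J(I+see^\top)$ changes it by
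$$(2s+s^2)\,e^\top Be-2\log(1+s).$$
This is at most $-1/20$ both when $s=-1/8$ and $e^\top Be\ge1.9$, and when $s=1/8$ and $e^\top Be\le0.6$. So there are $\lesssim LM$ such steps.

*Check 4.* Lemma 1 gives $\lambda k\le\alpha\sqrt{3d}\le1$. So $M\le T$, and there are $\lesssim LT$ ticks. Also $\|S_t\|\le2\alpha\|\hat P_t\|^{1/2}\le\|P\|^{1/2}$, with $P$ taken before round $t$. Thus $\|P\|\le(T+1)^2$ and $\|\hat P\|\le T^4$.

It remains to account for the mass. Each dimension of a spring carries mass $\lambda$.

*Never frozen.* Let $S_t^\infty$ be the final value of $S_t$. By (2) and Lemma 2(a), this mass is at most
$$L\sum_t\operatorname{tr}\Big[S_t^\infty\Big(I+\sum_{i\le t}S_i^\infty\Big)^{-1}\Big]\le L\log\det\Big(I+\sum_tS_t^\infty\Big)\le L^2d .$$

*Rule (R1).* It freezes mass at most $6\kappa\sum_t\lambda_t\mu_t$.

*Rule (R2).* It freezes mass at most $\sum_t\lambda_ta_t$. Since $\sum_t\lambda_t|\Pi_tA_t^\top x|^2\le|x|_P^2$, one epoch adds $\lesssim L^5r^2/W^2$ to this sum. The mass is at most $n_{\rm ep}$.

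*Rule (R3).* Freezing a unit vector $z$ with $|J^\top Az|>L^2$ lowers $\log\det P$ by at least $\lambda|Az|_{P^{-1}}^2\ge\lambda L^3$. The mass is at most $4M/L^2$.

*Rule (R4).* Fix a dyadic interval of ticks. Let $S_*$ be the sum of the current matrices $S_t$ of the springs charged for it. Then $\|S_*^{1/2}J\|^2\le L$ for every value of $J$ in, or just before, the interval.

Each tick replaces $J$ by $J(I+E)$ with $\|E\|\le1$. Expanding one factor $J-J'$ as a sum over ticks gives
$$\operatorname{tr}\big[(J-J')^\top S_*(J-J')\big]\le2L\sum\operatorname{rank}E .$$
The left side is the amount that the interval adds to $\sum_t\lambda_ta_t'$. By Lemma 2(c) and the count above, the ranks of all ticks sum to $\lesssim LM$. Each tick lies in at most $L$ intervals, so $\sum_t\lambda_ta'_t\lesssim L^3M$. The mass frozen is therefore $\lesssim M/L$.

Adding the five bounds and absorbing the last two into the left side proves the lemma. ∎

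### G. Proof of Lemma 5

*Independence.* Condition on everything before an epoch of stage $j$. Continue its fast phase to round $T$, ignoring its stopping tests and its Check 2. Stop only if a check of a lower stage fails or $\|\hat P\|>T^4$.

The updates of $\hat P$ do not involve the points $v_t$, and the lower stages see stage $j$ only through $\hat P$. So in this continuation, the process $(b_t,\hat P_t,\bar g_t,N_t,D_t)$ is independent of the noise vectors $\xi_I$ in the epoch's gradient sums. It agrees with the true process while the epoch lasts. We have
$$n_t=-\eta\hat P_t^{-1}\sum_I\xi_I,$$
where $I$ ranges over the blocks used in round $t$.

*The part $g_t-\bar g_t$.* Since $D_t-D_t^j$ is affine with slope $\frac23(g_t-\bar g_t)$,
$$\tfrac23\langle g_t-\bar g_t,x-b_t\rangle\le D_t(x)+V_t\qquad\text{for all }x.\tag{10}$$
By (1) and Markov's inequality, the convex set
$$\mathcal A=\{z:D_t(b_t+\beta\hat P_t^{-1/2}z)\le8N_t\}$$
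has Gaussian measure at least $7/8$. It contains the unit ball, since a half-space that misses a point of this ball has smaller measure. So (10) gives
$$|\hat P_t^{-1}(g_t-\bar g_t)|\lesssim(N_t+V_t)/\beta.\tag{11}$$

Given the continued process, $L\hat P_t^{1/2}n_t/\beta$ is a centered Gaussian with covariance at most $L^{-2}I$. Apply Borell's lemma and Anderson's inequality to $\mathcal A\cap-\mathcal A$. They show that this vector lies in $\mathcal A$ with high probability. Taking $x=b_t+Ln_t$ in (10) gives
$$\langle g_t-\bar g_t,n_t\rangle\lesssim(N_t+V_t)/L.\tag{12}$$

*The part $\bar g_t$.* The rounds in which block $I$ would be used form an interval $\mathcal T_I$, which starts just after $I$. For $t\in\mathcal T_I$, put
$$m_I(t)=\sum_{i\in\mathcal T_I,\ i\le t}\eta\hat P_i^{-1}\bar g_i .$$
Let $t_I$ be the last round of $\mathcal T_I$ in the epoch. Summing over the blocks actually used,
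$$\sum_t\langle\bar g_t,n_t\rangle=-\sum_I\langle\xi_I,m_I(t_I)\rangle .$$

If $\hat Q$ does not change in round $i$, then $\eta\hat P_i^{-1}g_i=y_i-y_{i+1}$. All points $y_i$ of an epoch lie within $O(r)$ of one another. With (11), this gives for $t\le t_I$
$$|m_I(t)|\le C_2(r+w_I),\qquad w_I:=rK_I+\frac\eta\beta\sum_{i\in\mathcal T_I,\ i\le t_I}(N_i+V_i).$$
Here $C_2$ is an absolute constant, and $K_I$ counts the rounds of $\mathcal T_I$ up to $t_I$ in which $\hat Q$ changes.

In the continued process, let $m_I^*$ be the last value of $m_I$ before its norm first exceeds $2C_2r$, counting $0$ as the initial value. If the norm never exceeds $2C_2r$, let $m_I^*$ be the final value. Neither $m_I^*$ nor the event that the phase outlives the last round of $I$ depends on $\xi_I$. So $-\sum_I\langle\xi_I,m_I^*\rangle$, taken over those blocks in all epochs, is a variable $\mathcal Z$.

With high probability, $|\langle\xi_I,m_I(t)\rangle|\lesssim\nu\sqrt L\,|m_I(t)|$ for all $I$ and $t$. So replacing $m_I(t_I)$ by $m_I^*$ costs $\lesssim\nu\sqrt L(r+w_I)$. The two vectors differ only if the epoch ends inside $\mathcal T_I$ or $w_I\ge r$. Each round lies in at most $L$ intervals $\mathcal T_I$. By Lemma 2(c), the total cost is therefore
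$$\lesssim\nu L^{3/2}\Big(rn_{\rm ep}+rLM+\frac\eta\beta\sum_t(N_t+V_t)\Big).$$
This is $\lesssim L^{-1}\big(n_{\rm ep}\theta+\omega M+\sum_t(N_t+V_t)\big)$. Together with (12), it proves the lemma. ∎

### H. Running Time

Apart from Gaussian integrals, the algorithm performs polynomially many operations of linear algebra. The tensors of Appendix B have $d^{O(p_0)}=T^{O(1)}$ entries.

We replace $\bar g$, $Y$, $l$, $\Gamma$ and the weighted tensors $\gamma^{p/2}A_p$ by Monte Carlo estimates. For the tensors, we sample from the product density proportional to $|Z|$ times the Gaussian density. All integrands have second moment $T^{O(1)}$. So for any constant $C$, polynomially many samples give error $T^{-C}$ with high probability.

We project the estimates of $\bar g$ and $Y$ onto the Euclidean and Frobenius unit balls. We then carry out Appendix A with the estimated $Y$, using its trace formula for $N$. The two norm bounds of Lemma 1 hold exactly. Hence Proposition 1 holds conditionally on the sampling randomness.

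In Appendix B, the estimate of $\Gamma$ is correct within a factor of $2$. The other estimation errors change $\Psi$ and $\langle\delta_i,l\rangle$ by at most $T^{-5}$ per move, when $C$ is large. The errors in $\bar g$ and $Y$ enter Lemma 1, Theorem 2, (10) and Section IV additively, multiplied by factors $T^{O(1)}$. They add $O(1)$ to the regret. ∎
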